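\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{microtype}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial}
\newcommand{\edges}{\mathcal{E}}
\newcommand{\Dopen}{D^{\circ}}
\DeclareMathOperator{\area}{Area}

\title{Maintaining the Union of Unit Discs under Insertions:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agarwal, Cohen, Halperin, and Mulzer showed that the boundary and the area of a union of $n$ unit discs can be maintained in linear space so that an insertion causing $k$ changes to the boundary takes $O((k+1)\log^2 n)$ time. We give a short, self-contained proof of this theorem, with deterministic worst-case bounds and no general-position assumption. It rests on three observations:
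\begin{itemize}
\item[(i)] For arcs that are ordered from left to right, a balanced tree with three numbers per node finds the arcs hit by a unit disc from below. Updating a node amounts to intersecting a nondecreasing function with a nonincreasing one.
\item[(ii)] Inside a small grid cell, every nontrivial query takes this form after rotations by multiples of $60^\circ$.
\item[(iii)] The area is a sum of one term per boundary edge.
\end{itemize}
\end{abstract}

\section{Introduction}

\paragraph{Problem statement.}
For $p=(p_x,p_y)\in\R^2$, write $D(p)$ for the closed unit disc with center $p$ and $\Dopen(p)$ for its interior. An \emph{arc} is a closed connected subset of a unit circle that has positive length; it may be the whole circle. Given a set $S$ of $n$ centers, let $U=\bigcup_{c\in S}D(c)$. The \emph{edges} of $U$ are the maximal arcs of the circles $\bd D(c)$, $c\in S$, that are contained in $\bd U$. Centers arrive one at a time, and the task is to keep the set of edges and the area of $U$ up to date. One insertion can alter $\Omega(n)$ edges, so its cost is measured against the number $k$ of edges that it destroys or creates.

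We work on a real RAM with the primitives that the original solution also needs: constant-time operations on circles and lines, rounding a point to a uniform grid, and, for the area, computing the angle of an arc.

\paragraph{Related work.}
Agarwal, Cohen, Halperin, and Mulzer~\cite{ACHM} solved this problem with $O(n)$ space and $O((k+1)\log^2 n)$ time per insertion. We know of no other proof of their theorem. The difficulty lies in finding the edges that the new disc hits. They clip the edges to grid cells, group them by the position of their centers, and take the Minkowski sum of each edge with a unit disc. The lower boundaries of these sums extend to pseudo-lines. These are stored in a new dynamic lower-envelope structure, whose core is a tentative binary search that backtracks with two stacks. The upper boundaries go into a second structure. Three geometric lemmas justify the two structures and a query procedure that combines them. The area is updated through a vertical decomposition of the new disc.

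Their envelope structure and ours both derive from the dynamic convex hull of Overmars and van Leeuwen~\cite{OvL}, which finds the bridge between two hulls by descending in both at once, with the help of a separating line. G{\ae}de et al.~\cite{GGHKR} describe a version that stores only the bridges. Wang~\cite{Wang} adapts the bridge search to circular hulls separated by a line, and Kirkpatrick and Snoeyink~\cite{KS} treat such searches in general, in terms of piecewise defined monotone functions.

Grids also underlie the structure of de Berg et al.~\cite{BBJW} for point location in a growing union of unit discs, and those of Wang and Zhao~\cite{WZ} for unit-disc queries on a dynamic point set, where a line separates the query center from the points. These structures do not maintain $\bd U$.

\paragraph{Our results.}
We reprove the main theorem of~\cite{ACHM} in full (Theorem~\ref{thm:main}). The only data structure that we take as given is the balanced search tree. The proof has three parts.

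\textbf{\textit{A search without backtracking.}}
The two envelopes that must be intersected at a tree node come from arcs on opposite sides of a vertical line. This information is lost in passing to abstract pseudo-lines. We use it to subtract the same semicircle from both envelopes, after which one is nondecreasing and the other nonincreasing (Lemma~\ref{lem:compare}). A single comparison then decides each step of the search, and no step is ever undone.

\textbf{\textit{One kind of query.}}
Of three axes at $60^\circ$ to each other, an edge rules out at most one and the query disc at most one more. With respect to the remaining axis, the disc approaches from below (Lemma~\ref{lem:properties}). This removes the need for the upper boundaries, their data structure, the combined query, and the three geometric lemmas.

\textbf{\textit{Oriented edges.}}
Once the edges are oriented, the new edges can be read off from the endpoints of the removed arcs, even in degenerate position. Green's formula, a folklore tool for this purpose, gives the area.

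\medskip
From~\cite{ACHM} we keep the grid and the outline of an insertion, the use of lower boundaries of Minkowski sums, and the observation that edges with centers on one side of a cell have disjoint projections. The tree follows~\cite{OvL,GGHKR}, and the monotone search is in the spirit of~\cite{KS}. Everything we need from these sources is proved below. The price of the simplification is a larger constant factor. The two other results of~\cite{ACHM}, on general pseudo-lines and on arbitrary sets of arcs, are neither used nor reproved.

\paragraph{Road map of the paper.}
Section~\ref{sec:envelope} develops the tree, Section~\ref{sec:union} applies it to the union, and Section~\ref{sec:concl} closes with some questions.

\section{Maintaining the Lower Envelope of Separated Arcs}
\label{sec:envelope}

Call a set of arcs \emph{separated} if their $x$-projections have pairwise disjoint interiors. This section shows how to store a changing separated set so that the arcs hit by a disc from below can be listed quickly.

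\subsection{Preliminaries}

Fix a closed interval $I$ of length less than $2$. All arcs in this section lie in the slab $I\times\R$. Let $T$ be the closed interval of all $t$ with $I\subseteq[t-1,t+1]$, and let $g(z)=-\sqrt{1-z^2}$, a convex function on $[-1,1]$. For a nonempty compact set $A$ in the slab, define the \emph{lower envelope}
\[
  h_A(t)=\min_{p\in A}\bigl(p_y+g(t-p_x)\bigr),\qquad t\in T.
\]
This continuous function gives the height of the center at which a unit disc, rising along the line $x=t$, first touches $A$. We say that a point $q$ is \emph{below} $A$ if $q_x\in T$ and $q_y<p_y$ for all $p\in A$. For such a point,
\begin{equation}\label{eq:hit}
  \Dopen(q)\cap A\neq\emptyset \iff h_A(q_x)<q_y .
\end{equation}

For a single arc $e$, every point on the graph of $h_e$ has distance exactly $1$ from $e$. It therefore lies on a unit circle around an endpoint of $e$ or on the circle of radius $2$ concentric with $e$. So the graph consists of $O(1)$ circular arcs, and we can evaluate it, or intersect two such graphs, in $O(1)$ time.

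A \emph{prefix} of $T$ is a subset, possibly empty, that contains with each element all smaller elements of $T$.

\begin{lemma}\label{lem:compare}
Let $s\in I$, and let $A$ and $B$ be nonempty compact sets in the slab that lie in the halfplanes $x\le s$ and $x\ge s$, respectively. Then
\[
  Z(A,B)=\{t\in T \mid h_A(t)\le h_B(t)\}
\]
is a prefix of $T$. Moreover, for any $a,b\in T$, if
\begin{equation}\label{eq:test}
  h_A(a)-g(a-s)\;\le\;h_B(b)-g(b-s),
\end{equation}
then $\min\{a,b\}\in Z(A,B)$, and otherwise $\max\{a,b\}\notin Z(A,B)$.
\end{lemma}

\begin{proof}
Since $g$ is convex, $g(t-p_x)-g(t-s)$ is nondecreasing in $t$ if $p_x\le s$, and nonincreasing if $p_x\ge s$. Taking minima, we see that $F(t)=h_A(t)-g(t-s)$ is nondecreasing and $G(t)=h_B(t)-g(t-s)$ is nonincreasing. Hence $Z(A,B)=\{t\mid F(t)\le G(t)\}$ is a prefix. If $F(a)\le G(b)$, then $m=\min\{a,b\}$ satisfies $F(m)\le F(a)\le G(b)\le G(m)$. Otherwise, $m=\max\{a,b\}$ satisfies $F(m)\ge F(a)>G(b)\ge G(m)$.
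\end{proof}

We encode $Z=Z(A,B)$ by its \emph{crossing} $\chi=\chi(A,B)$, which is $-\infty$ if $Z=\emptyset$, is $+\infty$ if $Z=T$, and is $\max Z$ otherwise. In the last case $h_A(\chi)=h_B(\chi)$ by continuity. Thus, in all cases,
\begin{equation}\label{eq:split}
  h_{A\cup B}(t)=h_A(t)\ \text{ for } t\le\chi,
  \qquad
  h_{A\cup B}(t)=h_B(t)\ \text{ for } t\ge\chi .
\end{equation}

\subsection{Data structure and operations}

\paragraph{The tree structure.}
The $n$ arcs of a separated set occupy the leaves of a red-black tree~\cite{Tar}, in left-to-right order. We identify a node $v$ with the union of the arcs in its subtree. Each node stores its largest $x$-coordinate $v.s$. An inner node $v$ with children $v.l$ and $v.r$ also stores $v.\chi=\chi(v.l,v.r)$ and, if this is finite, the value $h_v(v.\chi)$.

\paragraph{Queries.}
By~\eqref{eq:split}, we can evaluate $h_v(t)$ in $O(\log n)$ time by walking from $v$ to a leaf, comparing $t$ with the crossing at each node.

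Let $q$ be a point below all the arcs. To list the arcs that meet $\Dopen(q)$, start at the root. At a node $v$, evaluate $h_v(q_x)$ and return if $h_v(q_x)\ge q_y$. Otherwise, report $v$ if it is a leaf, and recurse into both children if it is not. This is correct by~\eqref{eq:hit}. Every visited node other than the root is a child of an ancestor of a reported leaf. So if $j$ arcs are reported, we visit $O(1+j\log n)$ nodes and spend $O(\log n+j\log^2 n)$ time.

\paragraph{Updates.}
Insert or delete the leaf, using the values $v.s$ as search keys, and rebalance. The subtrees of only $O(\log n)$ nodes change. We recompute the fields of these nodes, children before parents. Each node needs one crossing, which takes $O(\log n)$ time by Lemma~\ref{lem:crossing} below, and at most one evaluation. An update therefore takes $O(\log^2 n)$ time.

\subsection{Finding the crossing of two lower envelopes}

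\begin{lemma}\label{lem:crossing}
If the fields of all proper descendants of an inner node $v$ are correct, then $v.\chi$ can be found in $O(\log n)$ time.
\end{lemma}

\begin{proof}
Start with $u=v.l$ and $w=v.r$, and fix $s=(v.l).s$. The nodes $u$ and $w$ will only move down, so Lemma~\ref{lem:compare} always applies to them with this $s$. As long as they are not both leaves, we replace one of them by a child, in $O(1)$ time and \emph{without changing $Z(u,w)$}.

If one of them is an inner node with crossing $+\infty$ (resp.\ $-\infty$), replace it by its left (resp.\ right) child, which has the same envelope. Otherwise, let $a=u.\chi$ and $b=w.\chi$; if one node is a leaf, let both $a$ and $b$ be the crossing of the other. Each of $h_u(a)$ and $h_w(b)$ is either stored or comes from a single arc, so we can test~\eqref{eq:test} for $A=u$ and $B=w$ in $O(1)$ time.
\begin{itemize}
\item If~\eqref{eq:test} holds, then $m=\min\{a,b\}\in Z(u,w)$. Choose an inner node among $u,w$ whose crossing is $m$, and replace it by its right child. By~\eqref{eq:split}, the old and the new prefix agree for $t\ge m$. Both contain $m$, and hence all smaller $t$, so they are equal.
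\item If~\eqref{eq:test} fails, then $m=\max\{a,b\}\notin Z(u,w)$. Choose an inner node among $u,w$ whose crossing is $m$, and replace it by its left child. By~\eqref{eq:split}, the two prefixes agree for $t\le m$. Both omit $m$, and hence all larger $t$, so they are equal.
\end{itemize}
After $O(\log n)$ steps, $u$ and $w$ are single arcs, and we compute $v.\chi=\chi(u,w)$ directly.
\end{proof}

This completes the proof of the following result.

\begin{theorem}\label{thm:tree}
A separated set of $n$ arcs in $I\times\R$ can be stored in $O(n)$ space with these worst-case bounds. A deletion, or an insertion that keeps the set separated, takes $O(\log^2 n)$ time. For a point $q$ below all the arcs, the $j$ arcs that meet $\Dopen(q)$ can be listed in $O(\log n+j\log^2 n)$ time.
\end{theorem}

\section{Maintaining the Union under Insertions}
\label{sec:union}

Let $\edges$ be the set of edges of $U$. They cover $\bd U$, since $\bd U$ has no isolated points, and distinct edges on the same circle are disjoint. We use two more standard facts.

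First, $|\edges|=O(n)$~\cite{KLPS}. For unit discs this is immediate, also in degenerate position. An endpoint of an edge on $\bd D(c)$ lies on a second circle and in no open disc, so it lies on the boundary of the Voronoi cell of $c$. Each side of that cell meets $\bd D(c)$ at most twice, and the cells have $O(n)$ sides in total.

Second, orient every arc counterclockwise around its center. Then each edge has $U$ on its left and the complement on its right. For a finite set $X$ of arcs and a point $z$, let $\delta_X(z)$ be the number of arcs of $X$ that start at $z$ minus the number that end there; full circles contribute nothing. Cutting arcs into subarcs does not affect $\delta_X$. A small circle around $z$ enters and leaves $U$ equally often, so
\begin{equation}\label{eq:balance}
  \delta_{\edges}(z)=0\qquad\text{for all } z\in\R^2 .
\end{equation}

\subsection{Overview of the data structure}

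Cover the plane by a uniform grid of closed square cells of diameter $1/8$. A cell is \emph{active} if it meets $U$. We keep the $O(n)$ active cells in a balanced search tree, ordered lexicographically, and the edges in a doubly linked list. The grid lines cut each edge into $O(1)$ arcs, called its \emph{pieces}, and we keep pointers between an edge and its pieces.

The pieces in an active cell $C$ are stored in a structure $\Psi_C$ of linear size, built in Section~\ref{sec:cell}. It inserts or deletes a piece in $O(\log^2 n)$ time, and for \emph{any} point $q$ it lists the $j$ pieces that meet $\Dopen(q)$ in $O((j+1)\log^2 n)$ time (Lemma~\ref{lem:cell}). The total space is $O(n)$. A new center $q$ is processed in four steps.
\begin{enumerate}
\item\label{step:find} Query $\Psi_C$ for each of the $O(1)$ active cells $C$ that meet $D(q)$. This yields the set $H$ of edges that meet $\Dopen(q)$.
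\item\label{step:new} Compute the new edges from $H$.
\item\label{step:store} Make all cells that meet $D(q)$ active. Delete the edges of $H$ and their pieces, and then insert the new edges and their pieces.
\item\label{step:area} Update the area.
\end{enumerate}
Every edge in $H$ loses a part, so $|H|\le k$. We will see that there are $O(|H|+1)$ new edges. Hence Steps~\ref{step:find} and~\ref{step:store} take $O((k+1)\log^2 n)$ time.

\paragraph{Updating the boundary.}
Outside $D(q)$ the boundary does not change, and inside $\Dopen(q)$ it disappears. So the edges outside $H$ survive, and each $e\in H$ is replaced by the components of $e\setminus\Dopen(q)$ that have positive length, of which there are at most two. It remains to find the set $N$ of new edges on $\bd D(q)$.

Suppose that $H=\emptyset$. Then $\Dopen(q)$ misses $\bd U$, so it is either contained in $U$ or disjoint from $U$. In the first case nothing changes, and in the second $N=\{\bd D(q)\}$. A cell containing $q$ lies in $\Dopen(q)$, so the first case occurs exactly when this cell is active.

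Suppose now that $H\ne\emptyset$, so that $q\notin S$. Let $R$ consist of the closures of the components of $e\cap\Dopen(q)$, for $e\in H$; there are at most $2|H|$ of them. The new boundary arises from the old one by removing $R$ and adding $N$. Since~\eqref{eq:balance} holds before and after the insertion,
\[
  \delta_N=\delta_R .
\]
The arcs of $N$ are pairwise disjoint. None is the full circle, because some old center is at distance less than $2$ from $q$, and its open disc covers a part of $\bd D(q)$. Hence the arcs of $N$ start exactly at the points with $\delta_R=1$ and end exactly at those with $\delta_R=-1$. We find these points by sorting the endpoints of the arcs of $R$ that lie on $\bd D(q)$ around this circle, and we join each start to the next end counterclockwise. Thus $|N|\le|R|$, and Step~\ref{step:new} takes $O((k+1)\log n)$ time.

\paragraph{Computing the area.}
By Green's formula, $\area U=\sum_{e\in\edges}\alpha(e)$, where $\alpha(e)=\frac12\int_e (x\,dy-y\,dx)$. If $e$ has center $c$, spans the angle $\theta$, and runs from $p$ to $p'$, then
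\[
  \alpha(e)=\tfrac12\bigl(\theta+c_x(p'_y-p_y)-c_y(p'_x-p_x)\bigr),
\]
and $\alpha(e)=\pi$ for a full circle. Step~\ref{step:area} subtracts the terms of the edges in $H$ and adds those of the new edges, in $O(k+1)$ time.

Together with Lemma~\ref{lem:cell} below, this establishes the main theorem.

\begin{theorem}[Agarwal, Cohen, Halperin, and Mulzer~\cite{ACHM}]\label{thm:main}
There is a deterministic data structure of size $O(n)$ for a growing set of $n$ unit discs that maintains (i) the edges of their union and (ii) the area of their union. An insertion that causes $k$ changes to the set of edges takes $O((k+1)\log^2 n)$ time in the worst case.
\end{theorem}

\subsection{Edge intersection inside a cell}
\label{sec:cell}

Fix a cell $C$. A \emph{frame} is one of the six coordinate systems obtained by rotating the standard one by a multiple of $60^\circ$. In each frame we use the terms of Section~\ref{sec:envelope}, with $I$ the $x$-projection of $C$. Thus a point $c$ is \emph{below} $C$ if
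\[
  |z_x-c_x|\le 1\quad\text{and}\quad c_y<z_y\qquad\text{for all } z\in C .
\]
It is \emph{above} $C$ if the same holds with $c_y>z_y$.

\begin{lemma}\label{lem:properties}
The frames have the following two properties.
\begin{description}
\item[(P1)] If the circles $\bd D(c)$ and $\bd D(q)$ both meet $C$, then there is a frame in which $q$ is below $C$ and $c$ is above or below $C$.
\item[(P2)] In every frame, the pieces in $C$ whose centers are above $C$ form a separated set, and so do those whose centers are below $C$.
\end{description}
\end{lemma}

We defer the proof to Section~\ref{sec:properties}. The structure $\Psi_C$ consists of twelve trees as in Theorem~\ref{thm:tree}, one for each of the two sets in (P2) in each frame. A piece is stored in every tree for which its center qualifies. There is at least one such tree, by (P1) with $q=c$. Since Step~\ref{step:store} deletes before it inserts, at any moment the stored pieces all belong to the old boundary or all belong to the new one. So (P2) keeps the twelve sets separated throughout.

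Consider a query point $q$. If $\bd D(q)$ misses $C$, then $C$ lies inside $\Dopen(q)$ or outside it, and we report all pieces or none. Otherwise, we query both trees of every frame in which $q$ is below $C$. By (P1), each piece is stored in one of the queried trees. Hence exactly the pieces that meet $\Dopen(q)$ are reported, each at most six times. We have shown:

\begin{lemma}\label{lem:cell}
The structure $\Psi_C$ has linear size and performs each insertion or deletion of a piece in Step~\ref{step:store} in $O(\log^2 n)$ time. For any $q\in\R^2$, it lists the $j$ pieces in $C$ that meet $\Dopen(q)$ in $O((j+1)\log^2 n)$ time.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:properties}}
\label{sec:properties}

\begin{proof}[Proof of (P1)]
Choose $p\in C\cap\bd D(c)$ and $p'\in C\cap\bd D(q)$. The $x$-axes of the frames lie on three lines at $60^\circ$ to each other, and a vector makes an angle of less than $30^\circ$ with at most one of them. So one of the lines makes an angle of at least $30^\circ$ with both unit vectors $p-c$ and $p'-q$. In a frame with this $x$-axis, $|p_x-c_x|\le\sqrt3/2$ and $|p_y-c_y|\ge 1/2$. Every $z\in C$ is within distance $1/8$ of $p$. Therefore
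\[
  |z_x-c_x|\le\frac{\sqrt3}{2}+\frac18<1,
\]
and $z_y-c_y$ has the same sign as $p_y-c_y$. Thus $c$ is above or below $C$, and by the same argument so is $q$. Turning the frame by $180^\circ$ exchanges above and below, so we can arrange that $q$ is below $C$.
\end{proof}

\begin{proof}[Proof of (P2)]
This is the argument of~\cite{ACHM}. Suppose that two pieces with centers above $C$ have $x$-projections with overlapping interiors. The pieces share only finitely many points, so some vertical line meets them in distinct points $p$ and $p'$, say with $p_y<p'_y$. Let $c$ be the center of the piece through $p$. Since $p_y<p'_y<c_y$, we have $\|p'-c\|<\|p-c\|=1$. Then $p'$ is interior to $U$, a contradiction. Centers below $C$ are symmetric.
\end{proof}

\section{Conclusion}
\label{sec:concl}

The edges hit by a new disc can be found with one kind of augmented search tree, whose correctness rests on the convexity of a semicircle. The argument does not answer the following questions.
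\begin{itemize}
\item[(i)] Is $O((k+1)\log n)$ time per insertion possible in linear space? Only Theorem~\ref{thm:tree} would have to be improved, since all other steps already meet this bound.
\item[(ii)] Agarwal et al.~\cite{ACHM} ask about deleting discs and about arbitrary radii. Our trees store nothing about covered arcs, and they rely on all query discs having the same radius. Can either restriction be lifted at polylogarithmic cost?
\end{itemize}

\end{document}
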